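\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{Global convergence of Broyden's method for nonsmooth equations and fixed point problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broyden's method is routinely applied to nonsmooth equations, although its global convergence theory relies on a continuous Jacobian or on falling back to another convergent method. We show that neither is needed. With the classical rank-one update and a derivative-free search along its own directions, the method converges from every initial point and every initial matrix, provided that the equation is near some unknown nonsingular linear map in the sense of Campanato. This class contains all contractive fixed point problems and all strongly monotone Lipschitz equations. The iteration bound is explicit and quadratic in $\log(1/\varepsilon)$. For contractions and the identity as initial matrix, it is independent of the dimension. We also obtain linear rates, an extension to coercive mappings that are only locally near linear maps, and a variant without line search for strongly monotone equations. Under a pointwise smoothness condition at the solution, the method eventually takes only full steps and converges $q$-superlinearly.
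\end{abstract}

\noindent\textbf{Keywords:} Broyden's method, nonsmooth equation, fixed point problem, global convergence, derivative-free line search.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 65H10, 90C53, 47H09

\section{Introduction}

We study the nonlinear equation
\[
\text{find } x\in\R^n \text{ such that } F(x)=0,
\]
where $F:\R^n\to\R^n$ is locally Lipschitz, possibly nondifferentiable, and accessible only through its values. The fixed point problem $x=G(x)$ is the case $F=I-G$. The simplest solver is the preconditioned Picard iteration $x_{k+1}=x_k-J^{-1}F(x_k)$. It requires a suitable matrix $J$, which is often unknown.

Broyden's method \cite{Broyden} builds such a matrix from the computed residuals. The pure method sets $x_{k+1}=x_k-B_k^{-1}F(x_k)$ and
\begin{equation}\label{update}
B_{k+1}=B_k+\frac{(y_k-B_ks_k)s_k^\top}{\|s_k\|^2},
\end{equation}
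where $s_k=x_{k+1}-x_k$ and $y_k=F(x_{k+1})-F(x_k)$. It is a standard tool for nonlinear systems. Its variants are used in electronic structure calculations \cite{Johnson} and in deep equilibrium models \cite{Bai}.

For smooth equations, Broyden, Dennis and Mor\'e \cite{BDM} proved local superlinear convergence, and Lin, Ye and Zhang \cite{Lin} gave explicit local rates. Mor\'e and Trangenstein \cite{MT} studied global convergence for linear equations and for a version of Powell's hybrid method \cite{Powell70}. Griewank \cite{Griewank} and Li and Fukushima \cite{LF00} obtained global and superlinear convergence with derivative-free line searches, assuming a nonsingular, Lipschitz continuous Jacobian. In these analyses, $B_k$ learns the Jacobian along the steps, so that a descent direction for $\|F\|$ eventually appears.

This mechanism is unavailable for nonsmooth equations, where the secant pairs need not agree with any matrix, however short the steps are. The local results in \cite{IK,CY,Qi} rely on accurate initial data, and use differentiability at the solution or a splitting of $F$ to obtain fast convergence. Global results have been obtained by changing the method. Li and Fukushima \cite{LF01} use smoothing for semismooth equations. Themelis and Patrinos \cite{TP} and Zhang, O'Donoghue and Boyd \cite{ZOB} safeguard their quasi-Newton steps by Krasnosel'ski\u{\i}--Mann type steps, which supply the global guarantee. Jiang and Mokhtari \cite{JM} obtain explicit global rates for monotone equations with an online learning update in place of \eqref{update}. For the related Anderson acceleration, Quartz, Liu and De Sterck \cite{QLD} recently determined which contraction factors guarantee global convergence without safeguards.

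In minimization, Powell \cite{Powell76} and Byrd and Nocedal \cite{BN} showed that the BFGS update produces enough good directions by itself, whether or not its matrices approach a Hessian. To our knowledge, no counterpart is known for \eqref{update}. In particular, it has been open whether Broyden's own directions suffice to solve every contractive fixed point problem.

Our main contribution is an affirmative answer for a larger class of equations. We assume only that $F\circ J^{-1}$ is the residual of a contraction for some nonsingular $J$, which the algorithm does not know. In this class, neither $F(x)$ nor $-F(x)$ need be a descent direction for $\|F\|$. Every trial point of our algorithm lies on the current Broyden line, every update is \eqref{update} with a true secant pair, and $B_k$ may become singular. If the search on a line gives no sufficient decrease, the matrix is updated and the iterate is kept. The analysis measures the distance from $B_k$ to $P_kJ$, where $P_k$ is the orthogonal projector that annihilates the current residual. Each such failed search reduces the square of this distance by a fixed amount.

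The remainder of the paper proceeds as follows. Section~\ref{sec2} states the algorithm and the basic identity. Subsection~\ref{sec21} proves global convergence with explicit rates, and subsection~\ref{sec22} treats mappings that are only locally near linear maps. Subsection~\ref{sec23} proves the transition to the pure method. Subsection~\ref{sec24} removes the line search for strongly monotone mappings. Section~\ref{sec3} gives examples.

\section{Global Broyden Algorithm}\label{sec2}

We write $\|\cdot\|$ for the Euclidean norm and the spectral norm, and $\|\cdot\|_F$ for the Frobenius norm. For an iterate $x_k$ with $F_k:=F(x_k)\ne0$, set
\[
v_k=-F_k/\|F_k\|,\qquad P_k=I-v_kv_k^\top .
\]
If $B_k$ is nonsingular, let $d_k=-B_k^{-1}F_k$ and $u_k=d_k/\|d_k\|$. Otherwise, let $u_k$ be any unit null vector of $B_k$. In both cases,
\begin{equation}\label{line}
P_kB_ku_k=0.
\end{equation}
On the Broyden line $x_k+\R u_k$, define
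\[
y(t)=F(x_k+tu_k)-F_k,\qquad \varphi(t)=\ip{v_k}{y(t)}.
\]

\begin{algorithm}[Global Broyden algorithm]\label{alg1}
Choose $x_0\in\R^n$, $B_0\in\R^{n\times n}$ and tolerances $\{\omega_k\}$. While $F_k\neq0$, do the following.
\begin{enumerate}
\item \emph{Full step} (\textsf{F}). If $B_k$ is nonsingular and $\|F(x_k+d_k)\|\le\frac12\|F_k\|$, set $s_k=d_k$, $x_{k+1}=x_k+s_k$ and $y_k=F_{k+1}-F_k$, and go to 5.
\item Find $t_-<0<t_+$ with $\frac12\omega_k\|F_k\|\le\|y(t_\pm)\|\le\omega_k\|F_k\|$.
\item \emph{Damped step} (\textsf{D}). If $\varphi(t)\ge\omega_k\|y(t)\|$ for some $t\in\{t_-,t_+\}$, set $s_k=tu_k$, $x_{k+1}=x_k+s_k$ and $y_k=y(t)$, and go to 5.
\item \emph{Null step} (\textsf{N}). Find $t\in\{t_-,t_+\}$ and $t'\in[t_-,t_+]$ with $tt'\le0$ and
\begin{equation}\label{null}
|\varphi(t)-\varphi(t')|\le\omega_k\|y(t)-y(t')\|.
\end{equation}
Set $s_k=(t-t')u_k$, $y_k=y(t)-y(t')$ and $x_{k+1}=x_k$.
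\item Compute $B_{k+1}$ by \eqref{update} and increase $k$ by one.
\end{enumerate}
\end{algorithm}

\begin{assumption}\label{assw}
The sequence $\{\omega_k\}\subset(0,\frac12]$ is non-increasing, and $\omega_k\ge\omega_0(k+1)^{-\alpha}$ for some $\alpha\in[0,\frac12)$.
\end{assumption}

\begin{remark}
The choice $\omega_k=\frac12(k+1)^{-1/4}$ uses no information about $F$ and is admissible in Theorems~\ref{main}, \ref{local} and~\ref{super}. Updating the matrix at rejected points goes back to Powell's hybrid method \cite{Powell70}. Derivative-free searches and tests for the full step appear in \cite{Griewank,LF00}.
\end{remark}

We call (\textsf{F}) and (\textsf{D}) \emph{moves}. We assume throughout that $F_k\ne0$ for all $k$, since otherwise a solution has been found. Set
\[
\ell_k=\log\frac{\|F_k\|}{\|F_{k+1}\|},\qquad \Lambda_k=\sum_{j<k}\ell_j=\log\frac{\|F_0\|}{\|F_k\|}.
\]

\begin{lemma}\label{lemsearch}
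Let $F$ be continuous and injective, with $\|F(x)\|\to\infty$ as $\|x\|\to\infty$. Then each iteration of Algorithm~\ref{alg1} can be completed with finitely many evaluations of $F$. Every move satisfies
\begin{equation}\label{move}
\ell_k\ge\frac{\omega_k^2}{4},\qquad \frac{\|y_k\|}{\|F_k\|}\le\frac{2\ell_k}{\omega_k},\qquad \|P_{k+1}-P_k\|_F\le\frac{3\ell_k}{\omega_k}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\|y(t)\|$ is continuous, vanishes at $0$, and tends to infinity with $|t|$. Hence $t_\pm$ are found by bracketing and bisection.

Suppose that the test in line 3 fails. If $\varphi(t)\ge-\omega_k\|y(t)\|$ for some $t\in\{t_-,t_+\}$, then \eqref{null} holds with $t'=0$. Otherwise, both $\varphi(t_\pm)$ are negative. Label the two points $t,t''$ so that $\varphi(t'')\le\varphi(t)<0=\varphi(0)$. Bisection between $0$ and $t''$ converges to a point $t'$ with $\varphi(t')=\varphi(t)$. By injectivity, the right-hand side of \eqref{null} is bounded away from zero on this interval. Thus \eqref{null} is met after finitely many bisections.

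In a damped step,
\[
\|F_{k+1}\|^2=\|F_k\|^2-2\|F_k\|\varphi(t)+\|y_k\|^2\le\|F_k\|^2-\omega_k\|F_k\|\|y_k\|.
\]
Therefore $\ell_k\ge\omega_k\|y_k\|/(2\|F_k\|)\ge\omega_k^2/4$. In a full step, $\ell_k\ge\log2$ and $\|y_k\|\le\frac32\|F_k\|$. This proves the first two inequalities in \eqref{move}. For the third, let $\vartheta$ be the angle between $F_k$ and $F_{k+1}$. Then $\|F_k\|\sin\vartheta\le\|y_k\|$, and so
\begin{equation}\label{rot}
\|P_{k+1}-P_k\|_F=\sqrt2\sin\vartheta\le\sqrt2\,\|y_k\|/\|F_k\|. \qedhere
\end{equation}
\end{proof}

Every $s_k$ is a nonzero multiple of $u_k$. With $\hat y_k=y_k/\ip{u_k}{s_k}$, the update \eqref{update} says that $B_{k+1}u_k=\hat y_k$ and that $B_{k+1}=B_k$ on $u_k^\perp$. Consequently, for every matrix $X$,
\begin{equation}\label{BDM}
\|B_{k+1}-X\|_F^2-\|B_k-X\|_F^2=\|\hat y_k-Xu_k\|^2-\|B_ku_k-Xu_k\|^2 .
\end{equation}
This relation underlies the analysis in \cite{BDM}, where $X$ is a Jacobian. We apply it to a singular matrix that depends on the residual.

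\begin{lemma}\label{lemid}
If \eqref{line} holds, then for every $J\in\R^{n\times n}$,
\begin{multline}\label{id}
\|B_{k+1}-P_kJ\|_F^2-\|B_k-P_kJ\|_F^2\\
=\|\hat y_k-Ju_k\|^2-\|Ju_k\|^2-\|B_ku_k\|^2+2\ip{v_k}{Ju_k}\ip{v_k}{\hat y_k}.
\end{multline}
\end{lemma}

\begin{proof}
Take $X=P_kJ$ in \eqref{BDM}. By \eqref{line}, the vectors $B_ku_k$ and $P_kJu_k$ are orthogonal. Hence the right-hand side of \eqref{BDM} equals
\[
\|\hat y_k\|^2-2\ip{\hat y_k}{P_kJu_k}-\|B_ku_k\|^2.
\]
Substituting $P_kJu_k=Ju_k-\ip{v_k}{Ju_k}v_k$ gives \eqref{id}.
\end{proof}

The next lemma converts decreases of a potential into a bound on the number of iterations.

\begin{lemma}\label{lemcount}
Let $\Psi_j\ge0$ and $\gamma,C>0$. Suppose that each index $j$ is labeled either \emph{good}, in which case $\Psi_{j+1}\le\Psi_j-\gamma$, or \emph{ordinary}, in which case $\sqrt{\Psi_{j+1}}\le\sqrt{\Psi_j+C}+\rho_j$ with $\rho_j\ge0$. Let $g_k$ and $b_k$ count the good and ordinary indices below $k$, and let $R_k$ be the sum of the corresponding $\rho_j$. Then
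\[
\Psi_k+\gamma g_k\le\big(\sqrt{\Psi_0+Cb_k}+R_k\big)^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ and the step for a good index are immediate. For an ordinary index $k$, let $h(z)=(\sqrt{z+C}+\rho_k)^2$ and $Z=\sqrt{\Psi_0+Cb_k}$. Since $h'\ge1$,
\[
\Psi_{k+1}+\gamma g_k\le h(\Psi_k)+\gamma g_k\le h(\Psi_k+\gamma g_k)\le h\big((Z+R_k)^2\big).
\]
The claim follows from $\sqrt{(Z+R_k)^2+C}\le\sqrt{Z^2+C}+R_k$.
\end{proof}

\subsection{Global convergence for mappings near a linear map}\label{sec21}

\subsubsection{An explicit bound for every factor $q<1$}

The following condition is Campanato's nearness condition \cite{Campanato} with a linear reference map.

\begin{assumption}\label{assnear}
There exist a nonsingular matrix $J$ and $q\in[0,1)$ such that
\begin{equation}\label{near}
\|F(x')-F(x)-J(x'-x)\|\le q\|J(x'-x)\|\qquad\text{for all }x,x'\in\R^n.
\end{equation}
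\end{assumption}

We write $\nu=1-q^2$, $M=\|J\|$, $\sigma=\|J^{-1}\|^{-1}$ and $\kappa=M/\sigma$.

\begin{remark}
Condition \eqref{near} states that $w\mapsto w-F(J^{-1}w)$ is a contraction with factor $q$. Hence $F$ has a unique zero $x^*$, the hypotheses of Lemma~\ref{lemsearch} hold, and
\[
\|x-x^*\|\le\frac{\|F(x)\|}{(1-q)\sigma}.
\]
If $F=I-G$ and $G$ is a contraction, we may take $J=I$. If $F$ is $\mu$-strongly monotone and $L$-Lipschitz, we may take $J=(L^2/\mu)I$ and $\nu=\mu^2/L^2$.

On the Broyden line, $F$ is bi-Lipschitz with constants $(1\pm q)\|Ju_k\|$. So, starting from $|t|=\omega_k\|F_k\|$, the searches in Lemma~\ref{lemsearch} cost
\[
O\big(\log(1/(\omega_k\nu))+|\log\sigma|+|\log M|\big)
\]
evaluations per iteration.
\end{remark}

\begin{theorem}\label{main}
Let Assumptions~\ref{assw} and \ref{assnear} hold, and suppose that the number $k_1$ of indices with $\omega_k>\nu/8$ is finite. Define
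\[
K_0=\frac{\kappa^2}{\nu}\bigg[4\Big(1+\frac{\|B_0-J\|_F}{M}\Big)^2+17k_1\bigg].
\]
Then, for any $x_0$ and $B_0$, Algorithm~\ref{alg1} satisfies
\begin{equation}\label{rate}
\|F(x_k)\|\le\|F(x_0)\|\exp\Big(1-\frac{\omega_k}{6\kappa}\sqrt{\nu(k-K_0)}\Big)\qquad\text{for all }k\ge K_0.
\end{equation}
In particular, $x_k\to x^*$.
\end{theorem}

\begin{proof}
Let $\Psi_k=\|B_k-P_kJ\|_F^2/M^2$, so that $\Psi_0\le(1+\|B_0-J\|_F/M)^2$. Each $(s_k,y_k)$ is a secant pair of $F$. Thus \eqref{near} gives
\begin{equation}\label{sec}
\|\hat y_k-Ju_k\|\le q\|Ju_k\|,\qquad\|\hat y_k\|\le2\|Ju_k\|.
\end{equation}
Call an index $k$ good if it is a null step with $\omega_k\le\nu/8$, and ordinary otherwise.

\textbf{Step 1:} Good indices. Here $P_{k+1}=P_k$. By \eqref{null} and \eqref{sec},
\begin{equation}\label{flat}
|\ip{v_k}{\hat y_k}|\le\omega_k\|\hat y_k\|\le2\omega_k\|Ju_k\|.
\end{equation}
Lemma~\ref{lemid} now yields
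\[
M^2(\Psi_{k+1}-\Psi_k)\le(-\nu+4\omega_k)\|Ju_k\|^2\le-\tfrac12\nu\sigma^2.
\]
Hence $\Psi_{k+1}\le\Psi_k-\nu/(2\kappa^2)$.

\textbf{Step 2:} Ordinary indices. By \eqref{sec}, the right-hand side of \eqref{id} is at most $4M^2$. Moreover, $\|(P_{k+1}-P_k)J\|_F\le3M\ell_k/\omega_k$. This follows from \eqref{move} for a move, and both sides vanish for a null step. The triangle inequality gives
\[
\sqrt{\Psi_{k+1}}\le\sqrt{\Psi_k+4}+3\ell_k/\omega_k .
\]

\textbf{Step 3:} Counting. Since $\{\omega_j\}$ is non-increasing, \eqref{move} gives
\[
b_k\le k_1+4\Lambda_k/\omega_k^2,\qquad R_k\le3\Lambda_k/\omega_k.
\]
By Lemma~\ref{lemcount},
\[
\frac{\nu}{2\kappa^2}\,g_k\le2\Psi_0+8b_k+\frac{18\Lambda_k^2}{\omega_k^2}.
\]
Using $k=g_k+b_k$ and $\kappa^2/\nu\ge1$, we obtain
\[
k\le\frac{\kappa^2}{\nu}\Big(4\Psi_0+17k_1+\frac{68\Lambda_k+36\Lambda_k^2}{\omega_k^2}\Big)\le K_0+\frac{36\kappa^2(1+\Lambda_k)^2}{\nu\omega_k^2}.
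\]
This is \eqref{rate}. Finally, $\omega_k\sqrt k\to\infty$ by Assumption~\ref{assw}, so $F_k\to0$ and $x_k\to x^*$.
\end{proof}

\begin{remark}\label{remcontr}
Let $F=I-G$ with $G$ a contraction, and take $B_0=I$ and $\omega_k\equiv\nu/8$. Then $\|F(x_k)\|\le\varepsilon\|F(x_0)\|$ as soon as
\[
k\ge\frac4\nu+\frac{2304}{\nu^3}\Big(1+\log\frac1\varepsilon\Big)^2 .
\]
This bound is independent of $n$ and uses no differentiability. The count of null steps resembles the mistake bound for the perceptron \cite{Novikoff}. The factor $\log^2(1/\varepsilon)$ comes from the rotation of the residual, which moves the comparison matrix $P_kJ$.
\end{remark}

\subsubsection{Global $r$-linear convergence}

In two situations, the fixed comparison matrix $J$ suffices and the rate becomes linear. The second involves a modified null step, which changes only the part $P_kB_k$ of the matrix:
\begin{equation}\label{proj}
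B_{k+1}=B_k+\frac{P_ky_ks_k^\top}{\|s_k\|^2}.
\end{equation}

\begin{theorem}\label{linear}
Let Assumption~\ref{assnear} hold, and consider one of the following cases:
\begin{itemize}
\item[(i)] $q<1/\sqrt2$ and $\bar\nu=1-2q^2$;
\item[(ii)] \eqref{proj} replaces \eqref{update} at null steps, and $\bar\nu=1-q^2$.
\end{itemize}
Let $\omega_k\equiv\omega\le\bar\nu/8$ and $K_1=2\|B_0-J\|_F^2/(\bar\nu\sigma^2)$. Then, for all $k$,
\[
\|F(x_k)\|\le\|F(x_0)\|\exp\Big(-\frac{\bar\nu\omega^2}{12\kappa^2}(k-K_1)\Big).
\]
\end{theorem}

\begin{proof}
Let $\Phi_k=\|B_k-J\|_F^2$. By \eqref{BDM} and \eqref{sec}, a move increases $\Phi_k$ by at most $M^2$. For a null step, write $c=\ip{v_k}{Ju_k}$ and $\eta=\ip{v_k}{\hat y_k}$. By \eqref{line}, we have $P_k(B_k-J)u_k=-P_kJu_k$.

\textbf{Case 1:} (i) holds. From \eqref{sec} and \eqref{flat}, $|c|\le(q+2\omega)\|Ju_k\|$. Since $q+\omega\le1$, \eqref{BDM} gives
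\[
\Phi_{k+1}-\Phi_k\le q^2\|Ju_k\|^2-\|P_kJu_k\|^2=(q^2-1)\|Ju_k\|^2+c^2\le(-\bar\nu+4\omega)\|Ju_k\|^2.
\]

\textbf{Case 2:} (ii) holds. Only $P_kB_ku_k$ changes, from $0$ to $P_k\hat y_k$. Therefore
\begin{align*}
\Phi_{k+1}-\Phi_k&=\|P_k(\hat y_k-Ju_k)\|^2-\|P_kJu_k\|^2\\
&=\|\hat y_k-Ju_k\|^2-\|Ju_k\|^2+2c\eta-\eta^2\le(-\bar\nu+4\omega)\|Ju_k\|^2.
\end{align*}

In both cases, a null step decreases $\Phi_k$ by at least $\bar\nu\sigma^2/2$. If there are $a_k$ moves before iteration $k$, it follows that
\[
k\le a_k+\frac{2(\Phi_0+M^2a_k)}{\bar\nu\sigma^2}\le K_1+\frac{3\kappa^2a_k}{\bar\nu}.
\]
The bound $a_k\le4\Lambda_k/\omega^2$ from \eqref{move} completes the proof.
\end{proof}

\subsection{Global convergence for mappings locally near linear maps}\label{sec22}

We now allow the reference matrix to vary from place to place.

\begin{assumption}\label{assloc}
The mapping $F$ satisfies the following conditions:
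\begin{itemize}
\item[(i)] $\|F(x)\|\to\infty$ as $\|x\|\to\infty$;
\item[(ii)] every point has a neighborhood on which \eqref{near} holds for some nonsingular $J$ and some $q<1$, both depending on the point.
\end{itemize}
\end{assumption}

\begin{remark}\label{remloc}
Condition (ii) holds if $F$ is continuously differentiable with nonsingular Jacobian, without any modulus of continuity for $F'$. It also holds for $F=H+N$, where $H$ is such a mapping and, near each $x$, $N$ has a Lipschitz constant smaller than $\|H'(x)^{-1}\|^{-1}$.

By (ii) and invariance of domain, $F$ is a local homeomorphism. A local homeomorphism of $\R^n$ that satisfies (i) is a homeomorphism onto $\R^n$ \cite[Theorem 5.3.8]{OR}. Thus $F$ has a unique zero $x^*$, and Lemma~\ref{lemsearch} applies. Both $F$ and $F^{-1}$ are locally Lipschitz, and hence Lipschitz on bounded sets. Assumption~\ref{assnear} is a special case of Assumption~\ref{assloc}.
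\end{remark}

Fix a closed ball $\mathcal K$ containing $\{x:\|F(x)\|\le2\|F_0\|\}$, and constants $\mu,L>0$ with
\begin{equation}\label{bilip}
\mu\|x-x'\|\le\|F(x)-F(x')\|\le L\|x-x'\|\qquad\text{for all }x,x'\in\mathcal K.
\end{equation}
All iterates and all points $x_k+t_\pm u_k$ lie in $\mathcal K$. So do the endpoints of all secant pairs, by convexity. In particular,
\begin{equation}\label{lengths}
\|\hat y_k\|\le L,\qquad |t_\pm|\le\frac{\omega_k\|F_k\|}{\mu},\qquad \frac{\omega_k\|F_k\|}{2L}\le\|s_k\|\le\frac{2\|F_k\|}{\mu}.
\end{equation}

\begin{theorem}\label{local}
Let Assumptions~\ref{assw} and \ref{assloc} hold, and let $\omega_k\to0$. For any $x_0$ and $B_0$, there is $c>0$ such that Algorithm~\ref{alg1} satisfies
\[
\|F(x_k)\|\le\|F(x_0)\|\exp\big(1-c\,\omega_k\sqrt k\big)\qquad\text{for all }k.
\]
In particular, $x_k\to x^*$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} Choice of comparison matrices. The set $\Omega=\{x:\|F(x)\|\le\|F_0\|\}$ is compact. Hence there are $\rho>0$, $q<1$ and a finite set $\mathcal J$ of nonsingular matrices with the following property. For each $z\in\Omega$, some $J(z)\in\mathcal J$ satisfies \eqref{near} on the closed ball of radius $2\rho$ around $z$. Let $\nu=1-q^2$. Let $\sigma$ and $M$ be the smallest and largest singular values occurring in $\mathcal J$, and let $D$ be the diameter of $\mathcal J$ in the Frobenius norm.

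Set $z_0=x_0$. Put $z_{k+1}=z_k$ if $\|x_{k+1}-z_k\|\le\rho$, and $z_{k+1}=x_{k+1}$ otherwise. We call the latter event a reset. Resets occur only at moves, and the iterates travel a distance greater than $\rho$ before each new reset. By \eqref{move} and \eqref{bilip}, the number of resets before iteration $k$ is at most
\[
\frac1\rho\sum_{j<k}\|x_{j+1}-x_j\|\le\frac{2\|F_0\|}{\rho\mu}\cdot\frac{\Lambda_k}{\omega_k}.
\]

\textbf{Step 2:} Evolution of the potential. Let $\Psi_k=\|B_k-P_kJ(z_k)\|_F^2$. Choose $k_1$ such that $\omega_k\le\nu/8$ and $\omega_k\|F_0\|/\mu\le\rho$ for all $k\ge k_1$. Call the null steps with $k\ge k_1$ good.

By \eqref{lengths}, the secant pair of a good step lies within distance $2\rho$ of $z_k$. Step 1 in the proof of Theorem~\ref{main} therefore gives $\Psi_{k+1}\le\Psi_k-\nu\sigma^2/2$. For any other index, \eqref{BDM}, \eqref{move} and \eqref{lengths} give
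\[
\sqrt{\Psi_{k+1}}\le\sqrt{\Psi_k+(L+M)^2}+3M\ell_k/\omega_k+D\chi_k,
\]
where $\chi_k=1$ at a reset and $\chi_k=0$ otherwise.

\textbf{Step 3:} Counting. In Lemma~\ref{lemcount}, we have $b_k\le k_1+4\Lambda_k/\omega_k^2$. By Step 1, $R_k\le C\Lambda_k/\omega_k$ with $C$ independent of $k$. Hence
\[
k=g_k+b_k\le C'(1+\Lambda_k)^2/\omega_k^2
\]
for a constant $C'$. This proves the theorem with $c=1/\sqrt{C'}$.
\end{proof}

\subsection{Reduction to the pure method and superlinear convergence}\label{sec23}

The next result needs smoothness at the single point $x^*$. Given the global rates above, it follows from the classical arguments of \cite{BDM,DM}. Its explicit rate has the form found locally in \cite{Lin}.

\begin{assumption}\label{asssm}
There exist a matrix $J_*$ and $a\in(0,1]$ such that
\[
\|F(x)-J_*(x-x^*)\|=O(\|x-x^*\|^{1+a})\qquad\text{as }x\to x^*.
\]
\end{assumption}

\begin{theorem}\label{super}
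Suppose that the hypotheses of Theorem~\ref{main} or of Theorem~\ref{local} hold, together with Assumption~\ref{asssm}. Then there is $K$ such that, for all $k\ge K$, the matrix $B_k$ is nonsingular and the full step is taken. Moreover, $x_k\to x^*$ $q$-superlinearly, and for some $C>0$,
\[
\|F(x_{K+j})\|\le(C/j)^{j/2}\,\|F(x_K)\|\qquad\text{for all }j\ge1.
\]
\end{theorem}

\begin{proof}
By the preceding theorems, $\|F_k\|=O(\exp(-ck^{1/2-\alpha}))$ for some $c>0$. By \eqref{bilip} and \eqref{lengths}, both endpoints of the $k$th secant pair are within $O(\|F_k\|)$ of $x^*$. Assumption~\ref{asssm} and the lower bound on $\|s_k\|$ in \eqref{lengths} give
\[
\epsilon_k:=\|\hat y_k-J_*u_k\|=O(\|F_k\|^a/\omega_k),
\]
and so $\sum_k\epsilon_k^2<\infty$. Put $\theta_k=\|(B_k-J_*)u_k\|$. Summing \eqref{BDM} with $X=J_*$ yields
\[
\sum_k\theta_k^2\le\|B_0-J_*\|_F^2+\sum_k\epsilon_k^2<\infty.
\]

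By \eqref{bilip}, $\|J_*u_k\|\ge\mu$. Thus $\|B_ku_k\|\ge\mu/2$ for large $k$. By the choice of $u_k$, the matrix $B_k$ is then nonsingular and $\|d_k\|\le2\|F_k\|/\mu$. Apply Assumption~\ref{asssm} at $x_k$ and at $x_k+d_k$, and use $F_k=-B_kd_k$. This gives
\[
F(x_k+d_k)=(J_*-B_k)d_k+O(\|F_k\|^{1+a}).
\]
Hence $\|F(x_k+d_k)\|\le\delta_k\|F_k\|$, where $\delta_k=2\theta_k/\mu+O(\|F_k\|^a)$ is square summable.

Choose $K$ such that these estimates hold and $\delta_k\le\frac12$ for all $k\ge K$. All steps from $K$ on are then full steps. The convergence is $q$-superlinear by \eqref{bilip}. The arithmetic--geometric mean inequality gives the stated bound with $C=\sum_{k\ge K}\delta_k^2$.
\end{proof}

\subsection{A strategy without line search for strongly monotone mappings}\label{sec24}

For strongly monotone mappings, null steps and the line search can both be dispensed with. Each step is taken, and the update uses the step actually taken. The strategy requires no constants of $F$.

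\begin{algorithm}\label{alg2}
Choose $x_0$, $B_0$ and $\beta\in(\frac12,1)$, and let $r_k=(k+1)^{-\beta}$. At iteration $k$, take the full step $s_k=d_k$ if the test in line 1 of Algorithm~\ref{alg1} is satisfied. Otherwise, take
\[
s_k=r_k(c_k+r_k)\|F_k\|u_k,\qquad c_k=\ip{u_k}{v_k},
\]
where the sign of $u_k$ is reversed if necessary so that $c_k\ge0$. Set $x_{k+1}=x_k+s_k$ and $y_k=F_{k+1}-F_k$, and apply \eqref{update}.
\end{algorithm}

\begin{theorem}\label{free}
Let $F$ be $\mu$-strongly monotone and $L$-Lipschitz. For any $x_0$ and $B_0$, Algorithm~\ref{alg2} satisfies
\[
\limsup_{k\to\infty}\frac{\log\|F(x_k)\|}{k^{1-\beta}}\le-\frac{\mu}{1-\beta}.
\]
If Assumption~\ref{asssm} also holds, then the conclusions of Theorem~\ref{super} hold for Algorithm~\ref{alg2}.
\end{theorem}

\begin{proof}
\textbf{Step 1:} A trace identity. We have $\|\hat y_k\|\le L$ and $\ip{u_k}{\hat y_k}\ge\mu$. By \eqref{BDM} with $X=0$,
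\[
\|B_k\|_F^2\le\|B_0\|_F^2+kL^2.
\]
Hence $\tau_k:=\tr(P_kB_k)=O(\sqrt{k+1})$. Write $\eta_k=\ip{v_k}{\hat y_k}$. By \eqref{line},
\[
\tr\big(P_k(B_{k+1}-B_k)\big)=\ip{P_ku_k}{\hat y_k}\ge\mu-\ip{u_k}{v_k}\eta_k .
\]
It follows that
\begin{equation}\label{trace}
-\ip{u_k}{v_k}\eta_k\le-\mu+\tau_{k+1}-\tau_k+\|P_{k+1}-P_k\|_F\|B_{k+1}\|_F .
\end{equation}

\textbf{Step 2:} One iteration. We claim that, for some $C>0$ and all large $k$,
\begin{equation}\label{one}
\log\frac{\|F_{k+1}\|}{\|F_k\|}\le-\mu r_k+r_k(\tau_{k+1}-\tau_k)+Cr_k^2\sqrt{k+1}.
\end{equation}
For a full step, the left-hand side is at most $-\log2$. The right-hand side tends to zero because $\beta>\frac12$, so \eqref{one} holds for large $k$.

For any other step, put $t=r_k(c_k+r_k)\le2r_k$. Then
\[
\log\frac{\|F_{k+1}\|}{\|F_k\|}=\tfrac12\log\big(1-2t\eta_k+t^2\|\hat y_k\|^2\big)\le-r_kc_k\eta_k+(L+2L^2)r_k^2 .
\]
By \eqref{rot}, $\|P_{k+1}-P_k\|_F\le2\sqrt2Lr_k$. Thus \eqref{trace} gives \eqref{one}.

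\textbf{Step 3:} Summation. We have $r_k\tau_{k+1}\to0$ and $(r_{k-1}-r_k)\tau_k=O(k^{-1/2-\beta})$, which is summable. By summation by parts, the partial sums of $r_k(\tau_{k+1}-\tau_k)$ are bounded. Also $r_k^2\sqrt{k+1}=o(r_k)$. Summing \eqref{one} gives
\[
\log\|F_k\|\le-(\mu+o(1))\sum_{j<k}r_j,
\]
which is the first assertion.

For the second, note that $\|s_k\|=O(\|F_k\|)$ and $\|s_k\|\ge\min\{r_k^2,1/(2L)\}\|F_k\|$. Hence $\epsilon_k=O(\|F_k\|^a/r_k^2)$ is square summable, and the rest of the proof of Theorem~\ref{super} applies.
\end{proof}

\section{Examples}\label{sec3}

The examples in this section are analytical. The first shows that some step control is necessary. The second shows that the results depend on the particular update \eqref{update}. The last subsection lists two nonsmooth problems covered by the theory.

\subsection{A non-convergence example for the pure method}

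The following period-four orbit is of the type found by Mai and Johansson \cite{MJ} for Anderson acceleration with memory one. In one dimension, that method coincides with Broyden's.

\begin{proposition}
Let $b=2+\sqrt5$ and $q=b/(b+2)$. Let $F:\R\to\R$ be the odd function with
\[
F(x)=(1+q)x\ \text{ on }[0,1],\qquad F(x)=(1-q)(x+b)\ \text{ on }[1,\infty).
\]
Then $G=I-F$ is a contraction with factor $q$. The pure Broyden method with $B_0=1$ and $x_0=(1+(1-q)b)/q$ does not converge.
\end{proposition}

\begin{proof}
The function $F$ is continuous because $1+q=(1-q)(1+b)$. The slopes of $G$ are $\pm q$. We have $x_0>1$ and $x_1=G(x_0)=1$.

Each later iterate is the zero of the secant through the previous two. Two points of $[1,\infty)$ give the zero $-b$. The points $1$ and $-b$ give
\[
1-\frac{(1+b)^2}{1+3b}=-1,
\]
since $b^2=4b+1$. As $F$ is odd, the iterates from $x_1$ on are $1,-b,-1,b,1,-b,\dots$
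\end{proof}

\subsection{Failure of Broyden's second update}

Broyden's second update \cite{Broyden} maintains an approximate inverse through
\[
H_{k+1}=H_k+\frac{(s_k-H_ky_k)y_k^\top}{\|y_k\|^2},
\]
and uses the direction $d_k=-H_kF_k$.

\begin{proposition}
Let $F(x)=Jx$, where $J$ is the rotation of $\R^2$ by $\pi/2$, and let $x_0\ne0$. Algorithm~\ref{alg1} with $B_0=I$ and $\omega_k\equiv\frac18$ converges to $0$. If the second update is used instead, with $H_0=I$, then $x_k=x_0$ for all $k$.
\end{proposition}

\begin{proof}
The first assertion is Theorem~\ref{main} with $q=0$. For the second, suppose that $x_k=x_0$ and $H_kF_0=F_0$. Every secant on the line $x_0+\R F_0$ has $y\perp F_0$. So the tests in lines 1 and 3 fail, and a null step is taken. Since $y_k\perp F_0$, we obtain $H_{k+1}F_0=F_0$. The claim follows by induction.
\end{proof}

In this example, $\|F(x+tF(x))\|>\|F(x)\|$ for all $x\ne0$ and $t\ne0$. A fallback to relaxed Picard steps could therefore never reduce the residual.

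\subsection{Absolute value equations and composite minimization}

For the absolute value equation $F(x)=Ax-|x|-b=0$ with $\|A^{-1}\|<1$ \cite{MM}, Assumption~\ref{assnear} holds with $J=A$ and $q=\|A^{-1}\|$. The matrix $A$ may be indefinite, and the algorithm needs only values of $F$. Assumption~\ref{asssm} holds if no component of $x^*$ is zero.

Next, let $f$ be strongly convex with $L$-Lipschitz gradient, let $g$ be closed, proper and convex, and let $\tau\in(0,2/L)$. The mapping
\[
G=\operatorname{prox}_{\tau g}\circ(I-\tau\nabla f)
\]
is a contraction whose fixed point minimizes $f+g$. Remark~\ref{remcontr} thus gives a dimension-free bound for Broyden's method applied to $I-G$. It requires neither strict complementarity nor second derivatives.

\section{Conclusion}

Broyden's update generates enough useful directions to solve, from any initial data, every equation that is near an unknown nonsingular linear map. This includes all contractive fixed point problems and all strongly monotone Lipschitz equations. The result needs no derivative and no fallback iteration, and it extends to coercive mappings that are locally near linear maps. With pointwise smoothness at the solution, the algorithm eventually becomes the pure method and converges superlinearly.

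For the unmodified update and $q\ge1/\sqrt2$, our bound in the nonsmooth case is quadratic in $\log(1/\varepsilon)$. We have not determined whether a linear rate holds there without the projected null step \eqref{proj}.

\begin{thebibliography}{99}\small
\bibitem{Bai} S. Bai, J. Z. Kolter and V. Koltun. Deep equilibrium models. \emph{Adv. Neural Inf. Process. Syst.} 32, 2019.
\bibitem{Broyden} C. G. Broyden. A class of methods for solving nonlinear simultaneous equations. \emph{Math. Comp.}, 19:577--593, 1965.
\bibitem{BDM} C. G. Broyden, J. E. Dennis and J. J. Mor\'e. On the local and superlinear convergence of quasi-Newton methods. \emph{J. Inst. Math. Appl.}, 12:223--245, 1973.
\bibitem{BN} R. H. Byrd and J. Nocedal. A tool for the analysis of quasi-Newton methods with application to unconstrained minimization. \emph{SIAM J. Numer. Anal.}, 26:727--739, 1989.
\bibitem{Campanato} S. Campanato. On the condition of nearness between operators. \emph{Ann. Mat. Pura Appl.}, 167:243--256, 1994.
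\bibitem{CY} X. Chen and T. Yamamoto. On the convergence of some quasi-Newton methods for nonlinear equations with nondifferentiable operators. \emph{Computing}, 49:87--94, 1992.
\bibitem{DM} J. E. Dennis and J. J. Mor\'e. A characterization of superlinear convergence and its application to quasi-Newton methods. \emph{Math. Comp.}, 28:549--560, 1974.
\bibitem{Griewank} A. Griewank. The ``global'' convergence of Broyden-like methods with a suitable line search. \emph{J. Austral. Math. Soc. Ser. B}, 28:75--92, 1986.
\bibitem{IK} C.-M. Ip and J. Kyparisis. Local convergence of quasi-Newton methods for B-differentiable equations. \emph{Math. Program.}, 56:71--89, 1992.
\bibitem{JM} R. Jiang and A. Mokhtari. Online learning guided quasi-Newton methods with global non-asymptotic convergence. arXiv:2410.02626, 2024.
\bibitem{Johnson} D. D. Johnson. Modified Broyden's method for accelerating convergence in self-consistent calculations. \emph{Phys. Rev. B}, 38:12807--12813, 1988.
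\bibitem{LF00} D.-H. Li and M. Fukushima. A derivative-free line search and global convergence of Broyden-like method for nonlinear equations. \emph{Optim. Methods Softw.}, 13:181--201, 2000.
\bibitem{LF01} D.-H. Li and M. Fukushima. Globally convergent Broyden-like methods for semismooth equations and applications to VIP, NCP and MCP. \emph{Ann. Oper. Res.}, 103:71--97, 2001.
\bibitem{Lin} D. Lin, H. Ye and Z. Zhang. Explicit superlinear convergence rates of Broyden's methods in nonlinear equations. arXiv:2109.01974, 2021.
\bibitem{MJ} V. Mai and M. Johansson. Anderson acceleration of proximal gradient methods. \emph{Proc. 37th ICML}, PMLR 119:6620--6629, 2020.
\bibitem{MM} O. L. Mangasarian and R. R. Meyer. Absolute value equations. \emph{Linear Algebra Appl.}, 419:359--367, 2006.
\bibitem{MT} J. J. Mor\'e and J. A. Trangenstein. On the global convergence of Broyden's method. \emph{Math. Comp.}, 30:523--540, 1976.
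\bibitem{Novikoff} A. B. J. Novikoff. On convergence proofs on perceptrons. \emph{Proc. Symposium on the Mathematical Theory of Automata}, 12:615--622, 1962.
\bibitem{OR} J. M. Ortega and W. C. Rheinboldt. \emph{Iterative Solution of Nonlinear Equations in Several Variables}. Academic Press, 1970.
\bibitem{Powell70} M. J. D. Powell. A hybrid method for nonlinear equations. In \emph{Numerical Methods for Nonlinear Algebraic Equations}, pages 87--114. Gordon and Breach, 1970.
\bibitem{Powell76} M. J. D. Powell. Some global convergence properties of a variable metric algorithm for minimization without exact line searches. In \emph{Nonlinear Programming}, SIAM--AMS Proc. 9, pages 53--72, 1976.
\bibitem{Qi} L. Qi. On superlinear convergence of quasi-Newton methods for nonsmooth equations. \emph{Oper. Res. Lett.}, 20:223--228, 1997.
\bibitem{QLD} T. Quartz, J. Liu and H. De Sterck. On the global convergence of Anderson acceleration. arXiv:2612.02735, 2026.
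\bibitem{TP} A. Themelis and P. Patrinos. SuperMann: a superlinearly convergent algorithm for finding fixed points of nonexpansive operators. \emph{IEEE Trans. Automat. Control}, 64:4875--4890, 2019.
\bibitem{ZOB} J. Zhang, B. O'Donoghue and S. Boyd. Globally convergent type-I Anderson acceleration for nonsmooth fixed-point iterations. \emph{SIAM J. Optim.}, 30:3170--3197, 2020.
\end{thebibliography}

\end{document}
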